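\documentclass[showpacs,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Radiating black holes without spherical symmetry in Einstein-Yang-Mills-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Einstein-Yang-Mills-Gauss-Bonnet (EYMGB) equations with a null fluid and a magnetic gauge field for metrics of Robinson-Trautman form, in every dimension $D\ge5$ and for every compact gauge group. No symmetry is assumed. For non-degenerate couplings we obtain all such solutions that extend to large radius. In 5D a non-zero gauge field forces the known Vaidya-like metric. In 6D every instanton on the four-sphere gives an exact radiating black hole, which may accelerate arbitrarily. At one value of the gauge coupling, every Einstein manifold is admitted as the transverse space of a static or radiating solution, which removes the Dotti-Gleiser obstruction. Photon rockets of Lovelock gravity are also obtained. The apparent and event horizons of the 6D solutions are studied without expanding in the luminosity.
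\end{abstract}

\pacs{04.20.Jb, 04.50.Gh, 04.70.Bw, 11.15.-q}
\maketitle

\section{Introduction}

The Gauss-Bonnet (GB) term and Yang-Mills (YM) fields occur together in the low-energy action of the heterotic string, and black holes with either ingredient have long been studied \cite{bd,yas}. The static spherical black holes of the combined EYMGB theory were found by Mazharimousavi and Halilsoy \cite{mh} with the Wu-Yang \textit{ansatz} \cite{wy}, and Ghosh \cite{ghosh} obtained their radiating, Vaidya-like version in five dimensions (5D). Vaidya-like metrics are also known for Einstein-Yang-Mills theory \cite{gd}, for GB and Lovelock gravity with a wide class of sources \cite{dg,cai}, and, most recently, for quasitopological gravity with nonlinear electrodynamics \cite{fyz}. In all of these the mass varies with time, but the metric function does not depend on the angles.

In Einstein gravity this restriction can be dropped. Kinnersley's photon rocket \cite{kin} accelerates by emitting a null fluid anisotropically, and it exists in any dimension \cite{gs,pod}. It belongs to the Robinson-Trautman class, which Ortaggio, Podolsk\'y and \v{Z}ofka \cite{opz} integrated for $D\ge5$ with an aligned Maxwell field. They observed that in 6D the magnetic energy density may depend on the angles, but also that a four-sphere carries no such Maxwell field. The known gravitating Yang monopoles \cite{gt} do live on spheres, and are spherically symmetric.

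The GB term brings a further difficulty. Dotti and Gleiser \cite{dot} showed that the Weyl tensor of an Einstein horizon must obey $C_{iklm}C_j{}^{klm}=\mathrm{const}\times h_{ij}$. This excludes, for example, all the inhomogeneous B\"ohm metrics \cite{bohm}. The condition is assumed in the dynamical and magnetic generalizations \cite{maeda,mhm}, and 6D warped products with $p$-forms obey similar constraints \cite{bck}. Yang monopoles on cones over non-conformally flat Einstein spaces have lately been considered in a ten-dimensional theory with quartic curvature terms \cite{new}.

In this Letter we extend the solution of \cite{ghosh} to a complete classification in which the dimension and the gauge group are arbitrary and neither spherical symmetry nor the Wu-Yang form is imposed. We follow the strategy of \cite{opz}. What makes the GB problem tractable is that the field equations turn out to be linear in Wheeler's polynomial \cite{bd} even when it depends on the angles. The classification contains three families which, to our knowledge, are new: accelerating 6D black holes carrying an arbitrary instanton, EYMGB black holes with an arbitrary Einstein horizon, and GB and Lovelock photon rockets. We then examine the horizons.

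\section{Vaidya-like solutions without symmetry in EYMGB theory}

Let $D=n+2$ with $n\ge3$. We take a compact gauge group and an invariant positive inner product $\langle\cdot,\cdot\rangle$ on its Lie algebra, which absorbs the gauge coupling. The action is
\begin{equation}
I=\frac12\int d^Dx\sqrt{-g}\left[R-2\Lambda+\alpha L_{GB}-\langle F_{ab},F^{ab}\rangle\right],
\qquad L_{GB}=R^2-4R_{ab}R^{ab}+R_{abcd}R^{abcd}.
\end{equation}
With a null fluid of density $\mu$, the field equations are $D_aF^{ab}=0$ and
\begin{equation}\label{FE}
{\cal G}_{ab}\equiv G_{ab}+\alpha H_{ab}+\Lambda g_{ab}
=2\langle F_{ac},F_b{}^c\rangle-\tfrac12g_{ab}\langle F_{cd},F^{cd}\rangle+\mu\,\partial_av\,\partial_bv .
\end{equation}
In terms of generalized Kronecker deltas, the Einstein and Lanczos tensors are
\begin{equation}\label{GH}
G^a_b=-\tfrac14\delta^{ac_1c_2}_{bd_1d_2}R^{d_1d_2}{}_{c_1c_2},\qquad
H^a_b=-\tfrac18\delta^{ac_1c_2c_3c_4}_{bd_1d_2d_3d_4}R^{d_1d_2}{}_{c_1c_2}R^{d_3d_4}{}_{c_3c_4}.
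\end{equation}
We write
\begin{equation}
\omega=(n-1)(n-2)\alpha,\qquad \lambda=\frac{2\Lambda}{n(n+1)},
\end{equation}
and assume $1+4\omega\lambda>0$. This says that the constant-curvature vacua exist and are non-degenerate, and it is automatic for $\Lambda=0$.

The metric is taken in the Robinson-Trautman form
\begin{equation}\label{metric}
ds^2=-f(v,r,x)\,dv^2+2\,dv\,dr+r^2h_{ij}(v,x)\,dx^idx^j ,
\end{equation}
where $f$ is arbitrary and $h$ is an arbitrary time-dependent Riemannian metric on a connected $n$-manifold $\Sigma$. The gauge field is assumed to be magnetic, in the sense that $F_{ra}=0$. A dot denotes $\partial_v$, a prime denotes $\partial_r$, and $\nabla$, $\Delta$ refer to $h$. A subscript $i$ on a scalar is a derivative along $\Sigma$. We decompose
\begin{equation}
\dot h_{ij}=2a\,h_{ij}+2\sigma_{ij},\qquad {\rm Ric}(h)_{ij}=(n-1)k\,h_{ij}+S_{ij},
\end{equation}
with $\sigma$ and $S$ trace-free, and let $C_{ijkl}$ be the Weyl tensor of $h$. Finally we define $N$, $\psi$ and Wheeler's polynomial $W$ by
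\begin{equation}\label{defs}
N=f+2ar=k-r^2\psi,\qquad W=\psi+\omega\psi^2-\lambda .
\end{equation}

\medskip\noindent\emph{Yang-Mills equations}: In the gauge $A_r=0$ the potential is independent of $r$. The $i$ component of the YM equations is
\begin{equation}
(n-2)\,r\,F_{vi}+D^jF_{ji}=0 ,
\end{equation}
where the index is raised with $h$. Since $n>2$, both terms vanish, and the other components then hold identically. Choosing also $A_v=0$, we find that $A=A_i(x)dx^i$ is independent of $v$ and is a YM connection for each $h(v)$. Put $\tau_{ij}=\langle F_{ik},F_j{}^k\rangle$ and $|F|^2=\tau^i{}_i$. The gauge field contributes to Eq.~(\ref{FE}) only through
\begin{equation}\label{TG}
T^v_v=T^r_r=-\frac{|F|^2}{2r^4},\qquad T^i_j=\frac{2\tau^i{}_j-\frac12|F|^2\delta^i_j}{r^4}.
\end{equation}

\medskip\noindent\emph{Curvature}: Choose an $h$-orthonormal coframe $e^i$ with $\dot e^i=ae^i+\sigma_{ij}e^j$, and let $\varpi^{ij}$ and ${\cal R}^{ij}$ be its connection and curvature forms at fixed $v$. Tensors on $\Sigma$ are referred to this coframe. With
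\begin{equation}
\theta^+=dv,\qquad \theta^-=dr-\tfrac12f\,dv,\qquad \theta^i=re^i,
\end{equation}
the metric is $2\theta^+\theta^-+\theta^i\theta^i$. Cartan's first equation is solved by
\begin{equation}\label{conn}
\Gamma^{+-}=\tfrac12f'dv,\quad \Gamma^{i+}=e^i,\quad \Gamma^{ij}=\varpi^{ij},\quad
\Gamma^{i-}=P^i\equiv\tfrac12Ne^i+r\sigma_{ij}e^j+\frac{f_i}{2r}dv .
\end{equation}
The curvature forms $\Omega^{ab}=\frac12R^{ab}{}_{cd}\,\theta^c\wedge\theta^d$ are
\begin{align}
\Omega^{i+}&=dv\wedge\left(\tfrac12N'e^i+\sigma_{ij}e^j\right),\notag\\
\Omega^{+-}&=\tfrac12N''dr\wedge dv+\tfrac12\left(N_i'-N_i/r\right)e^i\wedge dv,\notag\\
\Omega^{ij}&={\cal R}^{ij}+dv\wedge\dot\varpi^{ij}-e^i\wedge P^j-P^i\wedge e^j,\label{curv}\\
\Omega^{i-}&=dP^i+\varpi^{ij}\wedge P^j+\tfrac12f'P^i\wedge dv .\notag
\end{align}
The boost weight \cite{cmpp} of a component, with all indices lowered, is its number of $-$ indices minus its number of $+$ indices. The first line shows that all components of positive weight vanish. Hence ${\cal G}_{--}={\cal G}_{-i}=0$. It also follows that ${\cal G}^+_+={\cal G}^-_-$ and ${\cal G}^i_j$ involve only curvature components of weight zero.

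We shall use an algebraic identity. If $R^{ab}{}_{cd}=\psi\,\delta^{ab}_{cd}+X^{ab}{}_{cd}$, contracting the deltas in Eq.~(\ref{GH}) gives
\begin{equation}\label{split}
{\cal G}^a_b=-\tfrac12n(n+1)W\delta^a_b+(1+2\omega\psi)\,G[X]^a_b+\alpha H[X]^a_b ,
\end{equation}
where $G[X]$ and $H[X]$ are the expressions (\ref{GH}) evaluated on $X$.

\medskip\noindent\emph{Integration of the field equations}: We first suppose that $\sigma=S=0$, and prove afterwards that this is necessary. Then $k=k(v)$ by Schur's lemma, and $\dot\varpi^{ij}=a_je^i-a_ie^j$. The $v$-derivative of ${\rm Ric}(h)=(n-1)kh$ reads $-(n-2)\nabla_i\nabla_ja-\Delta a\,h_{ij}=(n-1)(\dot k+2ak)h_{ij}$, that is,
\begin{equation}\label{hess}
\nabla_i\nabla_ja=-\left(\tfrac12\dot k+ak\right)h_{ij}.
\end{equation}
In Eq.~(\ref{curv}) we now have $P^i=\frac12Ne^i+(N_i/2r-a_i)dv$, and therefore
\begin{align}
\Omega^{ij}={}&{\cal R}^{ij}-Ne^i\wedge e^j+\frac1{2r}dv\wedge(N_je^i-N_ie^j),\notag\\
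\Omega^{i-}={}&\tfrac12N'\theta^-\wedge e^i+\tfrac12N_je^j\wedge e^i+\Big(\frac{N_i}{2r}\Big)'\theta^-\wedge dv\notag\\
&+dv\wedge\Big[\big(\tfrac12\dot N+aN-\tfrac12arN'\big)e^i-\nabla_i\nabla_j\Big(\frac N{2r}-a\Big)e^j\Big].
\end{align}
Substituting $N=k-r^2\psi$ and using Eq.~(\ref{hess}), we get $X=Y+C/r^2$. Up to antisymmetry, the non-zero components of $Y$ are
\begin{align}
Y^{i+}{}_{j+}&=Y^{i-}{}_{j-}=\tfrac12r\psi'\delta_{ij}, &
Y^{+-}{}_{+-}&=2r\psi'+\tfrac12r^2\psi'',\notag\\
Y^{i-}{}_{jk}&=-Y^{jk}{}_{+i}=\tfrac12(\psi_k\delta_{ij}-\psi_j\delta_{ik}), &
Y^{+-}{}_{+i}&=Y^{i-}{}_{+-}=\tfrac12(r\psi_i)',\label{Y}\\
Y^{i-}{}_{+j}&=\tfrac12\left(\nabla_i\nabla_j\psi-r{\cal D}\psi\,\delta_{ij}\right), &
{\cal D}&\equiv\partial_v-ar\partial_r .\notag
\end{align}
Taking traces gives
\begin{align}
G[Y]^+_+&=-\tfrac12nr\psi', & G[Y]^i_j&=-\left[(n+1)r\psi'+\tfrac12r^2\psi''\right]\delta^i_j,\notag\\
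G[Y]^-_i&=\tfrac12(n\psi_i+r\psi_i'), & G[Y]^-_+&=\tfrac12(nr{\cal D}\psi-\Delta\psi).\label{GY}
\end{align}
Every component in Eq.~(\ref{Y}) has an upper $-$ or a lower $+$, and each of these can occur only once in an antisymmetrized product. Thus $H[Y]^+_+=0$, and each remaining component of $H[Y]$ contains a single type of product:
\begin{align}
H[Y]^i_j&=-4\,\delta^{ikm}_{jls}\,Y^{l+}{}_{k+}Y^{s-}{}_{m-}=-(n-1)(n-2)\,r^2\psi'^2\delta^i_j,\notag\\
H[Y]^-_i&=2\,\delta^{kms}_{ilj}\,Y^{l+}{}_{k+}Y^{j-}{}_{ms}=(n-1)(n-2)\,r\psi'\psi_i,\label{HY}\\
H[Y]^-_+&=-\delta^{kls}_{jmt}\,Y^{j-}{}_{kl}Y^{mt}{}_{+s}=-(n-1)(n-2)\,|\nabla\psi|^2 .\notag
\end{align}
The terms of $H[X]$ bilinear in $Y$ and $C$ vanish. Indeed, once the $\pm$ indices are removed and the explicit $\delta_{ij}$ in Eq.~(\ref{Y}) are contracted, $C$ meets a transverse delta of rank at most three, which produces only traces of $C$.

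The terms (\ref{HY}) are exactly those which the chain rule requires to turn derivatives of $\psi$ into derivatives of $W$. Adding the terms quadratic in $C$, we find from Eq.~(\ref{split})
\begin{align}
{\cal G}^+_+&=-\frac n{2r^n}\left(r^{n+1}W\right)'-\frac{\alpha|C|^2}{2r^4},\label{E1}\\
{\cal G}^i_j&=-\frac{\left(r^{n+1}W\right)''}{2r^{n-1}}\delta^i_j+\frac{\alpha}{r^4}\left(2C_{iklm}C_{jklm}-\tfrac12|C|^2\delta_{ij}\right),\label{E2}\\
{\cal G}^-_i&=\frac{\left(r^nW_i\right)'}{2r^{n-1}},\qquad\quad
{\cal G}^-_+=\tfrac12\left(nr{\cal D}W-\Delta W\right),\label{E3}
\end{align}
where $|C|^2=C_{ijkl}C_{ijkl}$. These are linear in $W$.

Define
\begin{equation}\label{q}
q(v,x)=\frac1n\left(|F|^2-\alpha|C|^2\right).
\end{equation}
By Eqs.~(\ref{TG}) and (\ref{E1}), $(r^{n+1}W)'=qr^{n-4}$. Hence
\begin{equation}\label{W}
W=\frac{M}{r^{n+1}}+\frac{q}{(n-3)r^4}\quad(n\ge4),\qquad\quad W=\frac{M+q\ln r}{r^4}\quad(n=3),
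\end{equation}
with $M=M(v,x)$. The equation for ${\cal G}^i_j$ now reduces to
\begin{equation}\label{cond}
\tau_{ij}-\alpha\,C_{iklm}C_j{}^{klm}=q\,h_{ij}.
\end{equation}
In ${\cal G}^-_i=0$ the contributions of $M$ and $q$ depend differently on $r$, so that
\begin{equation}\label{ang}
M=M(v),\qquad (n-4)\,\nabla_iq=0 .
\end{equation}
The tensors $F_{ij}$ and $C^i{}_{jkl}$ do not depend on $v$, because $h$ changes only conformally. It follows that
\begin{equation}\label{qdot}
\dot q=-4aq,\qquad {\cal D}(q/r^4)=0 .
\end{equation}
The last equation, ${\cal G}^-_+=\mu$, therefore gives
\begin{equation}\label{mu}
\mu=\frac{n}{2r^n}\left[\dot M+(n+1)aM-\delta_{n3}\,aq-\tfrac14\delta_{n4}\,\Delta q\right].
\end{equation}
Solving Eq.~(\ref{defs}) for $f$, we arrive at
\begin{equation}\label{sol}
f=k-2ar+\frac{r^2}{2\omega}\left[1\mp\sqrt{1+4\omega(\lambda+W)}\right].
\end{equation}
The upper sign is the minus branch, which has the Einstein limit $f=k-2ar-r^2(\lambda+W)$.

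\medskip\noindent\emph{Necessity of $\sigma=S=0$}: Consider any solution that extends to arbitrarily large $r$, and fix $(v,x)$. By Eq.~(\ref{curv}), the weight-zero part of $X$ is the sum of the first line of Eq.~(\ref{Y}), the tensor $C/r^2$, and the terms
\begin{equation}\label{extra}
R^{i\pm}{}_{j\pm}\ni-\frac{\sigma_{ij}}r,\qquad
R^{ij}{}_{kl}\ni Z_{ik}\delta_{jl}+Z_{jl}\delta_{ik}-Z_{il}\delta_{jk}-Z_{jk}\delta_{il},\qquad
Z=\frac{S}{(n-2)r^2}-\frac\sigma r .
\end{equation}
The component ${\cal G}^+_+$ is a scalar under rotations of the $e^i$, so it has no term linear in the trace-free tensors. Thus Eq.~(\ref{E1}) is changed only by a quadratic form, with constant coefficients, in $\sigma/r$, $S/r^2$ and $C/r^2$. The field equation then makes $r^{-n}(r^{n+1}W)'$ a linear combination of $r^{-2}$, $r^{-3}$ and $r^{-4}$. Consequently $W$, $rW'$ and $r^2W''$ are $O(r^{-2})$.

Since $(1+2\omega\psi)^2=1+4\omega(\lambda+W)$, the factor $1+2\omega\psi$ tends to a non-zero constant, and $r\psi'$ and $r^2\psi''$ are $O(r^{-2})$. By Eqs.~(\ref{TG}), (\ref{split}) and (\ref{extra}), the trace-free part of the $ij$ equation is
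\begin{equation}
(1+2\omega\psi)\left(\frac{S_{ij}}{r^2}-\frac{n\sigma_{ij}}r\right)+\alpha H[X]^{\rm TF}_{ij}=O(r^{-4}).
\end{equation}
The weight-zero part of $X$ is $O(r^{-1})$, so $H[X]_{ij}=O(r^{-2})$ and the leading order gives $\sigma=0$. That part of $X$ is then $O(r^{-2})$, so $H[X]_{ij}=O(r^{-4})$ and the next order gives $S=0$.

\medskip\noindent\emph{The general solution}: We have proved the following. \textit{Let $D\ge5$ and $1+4\omega\lambda>0$. A metric (\ref{metric}) that extends to arbitrarily large $r$, together with a gauge field obeying $F_{ra}=0$, solves the EYMGB equations with a null fluid if and only if}
\begin{itemize}
\item[(a)] \textit{the $h(v)$ are conformally related Einstein metrics, with ${\rm Ric}(h)=(n-1)k(v)h$ and $\dot h=2ah$;}
\item[(b)] \textit{up to gauge, $A=A_i(x)dx^i$, and it is a YM connection for every $h(v)$;}
\item[(c)] \textit{Eqs.~(\ref{cond}) and (\ref{ang}) hold;}
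\item[(d)] \textit{$f$ and $\mu$ are given by Eqs.~(\ref{W}), (\ref{sol}) and (\ref{mu}), with $M(v)$ arbitrary.}
\end{itemize}
For $\alpha=0$ and an Abelian field this agrees with the magnetic solutions of \cite{opz}. For $F=0$, static $h$ and $\mu=0$ it agrees with \cite{dot}.

The time dependence of $h$ can be made explicit. If $a$ is independent of $x$, then $h=s(v)^2h_0$, and the change $d\tilde v=dv/s$, $\tilde r=sr$ sets $a=0$.

Suppose instead that $\Sigma$ is closed and that $a$ is non-constant on $\Sigma$ at some time. Integrating the trace of Eq.~(\ref{hess}) excludes $k=0$. The function $b=a+\dot k/2k$ then obeys $\nabla_i\nabla_jb=-kb\,h_{ij}$, and an integration by parts gives $k>0$. By Obata's theorem \cite{obata}, a closed manifold with a non-constant solution of this equation is a round sphere. All the $h(v)$ are conformal to it and Einstein, hence round. After rescaling to $k=1$, they differ by conformal maps of $S^n$, which are Lorentz transformations. Thus
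\begin{equation}\label{rocket}
h=\frac{d\Omega_n^2}{p^2},\qquad p=U^0(v)-{\bf U}(v)\cdot\boldsymbol\xi,\qquad a=-\frac{\dot p}p,
\end{equation}
where $\boldsymbol\xi\in S^n$ and $U(v)$ is an arbitrary future unit time-like vector. These are the coordinates of the photon rocket \cite{kin,pod}. For $\psi=0$ the metric is flat, with Minkowski coordinates $z(v)-r(1,\boldsymbol\xi)/p$ and $\dot z=U$. So $U$ is the velocity of the source, and $a$ is the component of its acceleration along the line of sight, with $|a|\le|\dot U|$.

For $n\neq4$, Eqs.~(\ref{ang}) and (\ref{qdot}) allow a non-constant $a$ only if $q=0$, which on a sphere means $F=0$. Hence, \textit{for closed $\Sigma$, either $h$ can be made static, or it has the form (\ref{rocket}) and $D=6$ or $F=0$.} We now describe four cases.

\medskip\noindent\emph{(i) Five dimensions}: Here $C=0$ and $h$ has constant curvature. If $F\ne0$, then $q=|F|^2/3$ is positive and independent of $x$, so Eq.~(\ref{qdot}) lets us set $a=0$. Then $k$ and $q$ are constants, and
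\begin{equation}\label{5D}
f=k+\frac{r^2}{2\omega}\left[1\mp\sqrt{1+4\omega\lambda+\frac{4\omega\,[M(v)+q\ln r]}{r^4}}\right],\qquad \mu=\frac{3\dot M}{2r^3}.
\end{equation}
For $k=1$, $\lambda=0$, $q=2Q^2$ and $M\to M+\omega$ this is the solution of \cite{ghosh}. (The logarithm under the root is printed there with the opposite sign; the sign above is the one that gives the $\omega\to0$ limit quoted there.) Thus, for any compact gauge group, Eq.~(\ref{5D}) is the only 5D metric of the class with $F\ne0$.

For $SU(2)$ or $SO(3)$ the gauge field is forced as well. With $B_i=\frac12\epsilon_{ijk}F_{jk}$, Eq.~(\ref{cond}) says that $\langle B_i,B_j\rangle=\frac12q\,\delta_{ij}$. So $B$ identifies the tangent bundle with the adjoint bundle, isometrically up to a constant factor. The YM equation $D_{[i}B_{j]}=0$ says that the resulting metric connection is torsion-free. It is therefore the Levi-Civita connection of $h$, which on $S^3$ is the Wu-Yang field.

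\medskip\noindent\emph{(ii) Six dimensions}: In four transverse dimensions the YM equation and the isotropy of $\tau_{ij}$ are conformally invariant. Both hold for any self-dual or anti-self-dual connection. Also $C_{iklm}C_j{}^{klm}=\frac14|C|^2h_{ij}$, because the delta of rank five in Eq.~(\ref{GH}) vanishes on $\Sigma$. Finally, Eq.~(\ref{ang}) does not restrict $q$. Hence \textit{every instanton on every Einstein four-manifold gives a solution, and on $S^4$ the velocity $U(v)$ is arbitrary too.} For $S^4$, $\lambda=0$ and the minus branch,
\begin{align}
f&=1+\frac{2r\dot p}{p}+\frac{r^2}{2\omega}\left[1-\sqrt{1+4\omega\left(\frac{M(v)}{r^5}+\frac{q}{r^4}\right)}\right],\qquad q=p^4q_0(\boldsymbol\xi),\label{6D}\\
\mu&=\frac2{r^4}\left[\dot M-\frac{5M\dot p}{p}-\frac14\Delta q\right],\label{mu6}
\end{align}
where $4q_0$ is the density $|F|^2$ of the instanton on the unit sphere. For $SU(2)$ and instanton number $m$, the ADHM construction \cite{adhm} supplies $8m-3$ moduli. The solution also contains six free functions of $v$, namely $M$ and ${\bf U}$.

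The simplest example has constant $q_0$, as for the Wu-Yang field on $S^4$. The function $s=1/p$ is the constant $U^0$ plus a first harmonic of $h$, so $\Delta s=4(U^0-s)$ and $|\nabla s|^2=2U^0s-s^2-1$. Therefore
\begin{equation}
\mu=\frac2{r^4}\left[\dot M-\frac{5M\dot p}p+q_0\,p^4\left(1-6U^0p+5p^2\right)\right].
\end{equation}
This is an arbitrarily accelerating Wu-Yang black hole. It reduces to the spherical one when ${\bf U}=0$.

\medskip\noindent\emph{(iii) Arbitrary Einstein horizons}: Let $h$ be any static Einstein metric. Following the idea of embedding the spin connection in the gauge group \cite{cd,chsw}, take $A=\varpi$, with gauge algebra $so(n)$ and $\langle X,X'\rangle=\gamma\sum_{k,l}X_{kl}X'_{kl}$. On a sphere this is the Wu-Yang field, with $\gamma=Q^2/2$. It solves the YM equation because the Riemann tensor of an Einstein metric is divergence-free. Moreover,
\begin{equation}
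\tau_{ij}-\alpha\,C_{iklm}C_j{}^{klm}=(\gamma-\alpha)\,C_{iklm}C_j{}^{klm}+2\gamma(n-1)k^2h_{ij}.
\end{equation}
When $\gamma=\alpha$ the Weyl tensor drops out, and condition (c) holds with the constant $q=2\alpha(n-1)k^2$. Hence \textit{for $\gamma=\alpha$ every Einstein manifold gives a solution, with the same $f$ as in the constant-curvature case.} For constant $M$ it is static and has no null fluid. The B\"ohm metrics excluded in \cite{dot} are thus allowed horizons. The relation $\gamma=\alpha$ is the relative normalization of the $F^2$ and curvature-squared terms in the heterotic action, although our theory has no dilaton or three-form.

\medskip\noindent\emph{(iv) Photon rockets}: For $F=0$, Eqs.~(\ref{sol}) and (\ref{rocket}) with $W=M/r^{n+1}$ give an arbitrarily accelerating GB black hole in any $D\ge5$.

This extends to all Lovelock orders. Let $C=0$, and let $W=-\lambda+\psi+\omega\psi^2+c_3\psi^3+\cdots$ be the Wheeler polynomial of a Lovelock theory. Antisymmetrized products of three or more factors $Y$ vanish, by the remark preceding Eq.~(\ref{HY}). The binomial expansion that gave Eq.~(\ref{split}) then yields
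\begin{equation}
{\cal G}^a_b=-\tfrac12n(n+1)W\delta^a_b+\frac{dW}{d\psi}\,G[Y]^a_b+\frac{1}{2(n-1)(n-2)}\frac{d^2W}{d\psi^2}\,H[Y]^a_b .
\end{equation}
By Eqs.~(\ref{GY}) and (\ref{HY}), this is again (\ref{E1})--(\ref{E3}). So every solution above with $C=0$ has a Lovelock counterpart, with the same $A$, $h$ and $\mu$, obtained by solving Eq.~(\ref{W}) for $\psi$.

\medskip
Only weight-zero components enter the Kretschmann scalar, which is
\begin{equation}
K=N''^2+\frac{2n}{r^2}N'^2+2n(n-1)\psi^2+\frac{|C|^2}{r^4}.
\end{equation}
If $M\ne0$ and the solution reaches $r=0$, then $W$ and hence $\psi$ diverge there, and $r=0$ is a curvature singularity.

\medskip\noindent\emph{Energy conditions}: The YM stress tensor obeys the dominant energy condition, and $T_{++}=\mu$. The weak and dominant conditions for the total source are therefore both equivalent to $\mu\ge0$. In 6D this reads
\begin{equation}\label{ec}
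\dot M+5aM\ge\tfrac14\Delta q\quad\mbox{everywhere on }\Sigma .
\end{equation}
On a closed $\Sigma$, $\Delta q$ has zero mean. For $a=0$ and non-constant $q$, Eq.~(\ref{ec}) therefore imposes a strictly positive minimum accretion rate, $\dot M\ge\frac14\max\Delta q$. In the time-reversed solution this is a minimum luminosity.

\section{Horizons of the radiating black holes}

Three surfaces are of interest \cite{ghosh}: the time-like limit surface (TLS) $f=0$, the apparent horizon (AH) and the event horizon (EH). Without spherical symmetry the AH need not lie at constant $r$, so we consider a general section $r=R(x)$ of a hypersurface $v=\mathrm{const}$. Its ingoing null normal $-\partial_r$ has expansion $-n/R<0$. Its outgoing null normal is the one-form
\begin{equation}
l=\theta^--dR-\frac{|\nabla R|^2}{2R^2}\,\theta^+ .
\end{equation}
By Eq.~(\ref{conn}), the covariant derivatives of $\theta^-$, $dR$ and $\theta^+$ have, on the section, the traces $nN/2R$, $(\Delta R-2|\nabla R|^2/R)/R^2$ and $n/R$. The expansion of $l$ is therefore
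\begin{equation}\label{theta}
\Theta=\frac1{R^2}\left[\frac n2RN(v,R,x)-\Delta R-\frac{n-4}{2}\frac{|\nabla R|^2}R\right].
\end{equation}
The equation $\Theta=0$ is the analogue of the Penrose-Tod equation \cite{tod}.

For $D\ne6$, $N$ is independent of $x$, and its zeros are marginally trapped surfaces. In 5D, with $k=1$ and $\lambda=0$, they obey $r^2+\omega=M+q\ln r$. The GB coupling can here be absorbed by a constant shift of $M$, which explains why the AH found in \cite{ghosh} does not depend on it.

In 6D the gradient term drops out of Eq.~(\ref{theta}), and $\Theta=0$ becomes
\begin{equation}\label{ah}
\Delta R=2R\,N(v,R,x).
\end{equation}
We take $\Sigma$ closed, $k=1$, $\lambda=0$, $\omega\ge0$, $M>0$, $q\ge0$ and the minus branch. The conditions on $\Sigma$ and $q$ hold for every instanton on $S^4$. Then $y=1-N$ is the positive root of
\begin{equation}\label{y}
r^2y+\omega y^2=\frac Mr+q .
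\end{equation}
It increases with $M$ and $q$, and it decreases strictly from $\infty$ to $0$ as $r$ grows. So $N$ is smooth and strictly increasing on $r>0$.

Let $r_-$ and $r_+$ be the positive roots of
\begin{equation}\label{rpm}
r^3+(\omega-q)\,r=M
\end{equation}
for $q=\min_\Sigma q$ and $q=\max_\Sigma q$ respectively. Then $N(v,r_-,x)\le0\le N(v,r_+,x)$, so the constants $r_-$ and $r_+$ are a lower and an upper solution of Eq.~(\ref{ah}). On a closed manifold, a semilinear equation of this form has a smooth solution between any ordered pair of lower and upper solutions \cite{kw}. Thus there is a solution $R$ with $r_-\le R\le r_+$.

Let $\tilde R$ be any section with $\Theta\le0$. Then
\begin{equation}
\nabla^i\big[R^2\nabla_i(\tilde R/R)\big]=R\,\Delta\tilde R-\tilde R\,\Delta R\ge2R\tilde R\,\big[N(v,\tilde R,x)-N(v,R,x)\big].
\end{equation}
At a maximum of $\tilde R/R$ the left side is non-positive. Since $N$ is increasing, $\tilde R\le R$ at that point, and hence everywhere. If $\tilde R$ also solves Eq.~(\ref{ah}), exchanging the two sections gives $\tilde R=R$. We conclude that \textit{each hypersurface $v=\mathrm{const}$ contains exactly one marginally trapped section, which encloses all trapped sections and satisfies $r_-\le R\le r_+$.} This is the AH.

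Two features of the 5D solution are lost. First, $\omega$ cannot be removed from Eq.~(\ref{rpm}) by a constant shift of $M$. Second, the AH and the TLS can differ even without acceleration. If they coincide for $a=0$, then $N=0$ on the AH and Eq.~(\ref{ah}) makes $R$ constant. By Eq.~(\ref{y}), this happens only when $q$ is constant.

We finally show that the solutions (\ref{6D}) describe black holes. Consider $v\ge0$, any instanton, and any motion with $|\dot U|\le g(v)$, where $g$ is smooth and $B=\int_0^\infty g\,dv$ is finite. Then $U$ stays in a compact set, so $q$ and $\Delta q$ are bounded. Choose $M(0)>0$ and
\begin{equation}
\dot M=5gM+c,\qquad c\ge\tfrac14\sup\Delta q .
\end{equation}
The energy condition (\ref{ec}) then holds, $M$ is non-decreasing, and $M\le e^{5B}[M(0)+cv]$.

Along a future-directed causal curve, either $dv=0$ and $r$ decreases, or $2\,dr/dv\le f$. In the second case
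\begin{equation}
\frac{d\ln r}{dv}\le\frac N{2r}+g .
\end{equation}
Let $r_*$ be the positive root of $r^3+\omega r=M(0)$. By Eq.~(\ref{y}), $N\le0$ for $r\le r_*$ and $v\ge0$. While a causal curve stays in this region, $\ln r$ can grow by at most $B$. No signal sent from $r<r_*e^{-B}$ can therefore reach $r_*$.

On the other hand, consider a null curve with constant $x$ and $2\,dr/dv=f$. Put $\phi=\int_0^va\,dv$, so that $|\phi|\le B$, and $\rho=re^\phi$. Then $d\rho/dv=\frac12e^\phi N$. Equation~(\ref{y}) gives $N\ge1-M/r^3-q/r^2$, and $M$ grows at most linearly. For large enough $\rho_0$ we thus have $N>\frac12$ wherever $\rho\ge\rho_0+\frac14e^{-B}v$. A curve starting at $v=0$ with $\rho>\rho_0$ stays in this region and reaches arbitrarily large $r$.

Both trapped and escaping signals therefore exist. The boundary of the set of events that can signal to arbitrarily large $r$ is a non-empty EH, and it encloses the singularity at $r=0$ for all $v\ge0$.

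\section{Discussion and Conclusion}

We have found all EYMGB solutions of the form (\ref{metric}) with a magnetic gauge field and an aligned null fluid, for non-degenerate couplings and an unbounded range of $r$. The 5D radiating black hole of \cite{ghosh} is one member of this family. It is rigid: within the class, a 5D black hole with a non-zero gauge field can be neither distorted nor accelerated.

In 6D the situation is very different, because the YM equations on the transverse space are conformally invariant. Any instanton can be carried by a radiating black hole, and on $S^4$ the hole may follow any time-like worldline. The null fluid must then supply both the recoil and the term $\Delta q$ in Eq.~(\ref{mu6}). These solutions have a unique AH on each null slice. For finite total acceleration, the mass function can be chosen so that the dominant energy condition holds and an EH exists. In every $D\ge6$, a gauge field equal to the spin connection cancels the Weyl-squared term when $\gamma=\alpha$, and so restores the freedom of Einstein gravity to choose any Einstein horizon.

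The classification does not cover electric gauge fields, metrics with $g_{vi}\ne0$, or the degenerate coupling $1+4\omega\lambda=0$. As for the spherical Yang monopoles \cite{gt}, the term in $q$ decays more slowly than the mass term, so the solutions with $q\neq0$ do not have the standard asymptotic fall-off. Their stability has not been addressed here.

\end{document}
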